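\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\title{\textbf{A short proof of the modular case of Levinson's theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\GG{\mathbf{G}}
\def\nn{\mathbf{n}}
\def\nb{\overline{\mathbf{n}}}
\def\ab{\mathbf{a}}
\def\lf{\lambda_f}
\def\Sob{\mathcal{S}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bernard's asymptotic formula for the mollified second moment of the $L$-function of a primitive cusp form. It uses no circle method, trace formula or large sieve, and it allows a longer mollifier.
\end{abstract}

\tableofcontents

\section{Introduction and overview of the result}

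Selberg (\cite{S}) showed that a positive proportion of the zeros of the Riemann zeta function lie on the critical line. Levinson (\cite{L}) reached one third, and Conrey (\cite{C}) two fifths, by evaluating a mollified second moment. Young (\cite{Yo}) later found a short treatment of Levinson's moment.

In degree two, Selberg's method was carried out by Hafner (\cite{H}), and Farmer (\cite{Fa}) evaluated the mollified moment for holomorphic forms of level one with mollifiers of length $T^\nu$, $\nu<1/6$. Later ranges depend on an exponent $\theta\in[0,1/2)$ towards Selberg's eigenvalue conjecture, defined in (\ref{eq:gap}), for which $\theta=7/64$ is admissible. Bernard (\cite{B}, theorem 1) treated square-free levels and $\nu<\frac{1-2\theta}{4+2\theta}$, with the error term $O(T(\ln\ln T)^4/\ln T)$. He deduced that at least $2.97\%$ of the zeros are on the critical line. His bound for the off-diagonal term generalises work of Blomer and combines Jutila's circle method, Vorono\"{\i} summation, the Kuznetsov formula and the spectral large sieve. Andersen and Thorner (\cite{AT}) obtained $\nu<\frac{1-2\theta}{4}$, for any level and also for Maass forms. They keep Bernard's reductions and his evaluation of the diagonal term. They then apply the Blomer--Harcos spectral decomposition of shifted convolution sums (\cite{BH}), with explicit bases of oldforms and Eisenstein series, followed by the spectral large sieve.

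In this paper, we show that the spectral gap alone can replace all these tools. Let $T$ be large, $L=\ln T$, $M=T^\nu$ and $\sigma_0=\frac12-\frac RL$ with $R>0$. Fix a real polynomial $P$ with $P(0)=0$ and $P(1)=1$. Writing $1/L(f,s)=\sum\mu_f(n)n^{-s}$, the mollifier is
$$\psi(s)=\sum_{a\leq M}\frac{x_a}{a^{s+\frac12-\sigma_0}},\qquad x_a=\mu_f(a)P\left(\frac{\ln M/a}{\ln M}\right).$$
By a \emph{weight} we mean a smooth complex-valued function $w$, supported in $[T/4,2T]$, such that $w^{(j)}\ll_j (L/T)^{j}$ for all $j\geq0$. We put $\widehat w(0)=\int_\R w(t)dt$ and
$$I_f(\alpha,\beta)=\int_{\R}w(t)L\left(f,\tfrac12+\alpha+it\right)L\left(f,\tfrac12+\beta-it\right)|\psi(\sigma_0+it)|^2dt.$$

\begin{theorem}\label{th:main}
Let $f$ be a holomorphic primitive cusp form of even weight, any level and trivial character. Let $w$ be a weight and let $0<\nu<\frac{1-2\theta}{4-2\theta}$. For complex numbers $\alpha,\beta\ll L^{-1}$ with $|\alpha+\beta|\gg L^{-1}$, we have
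$$I_f(\alpha,\beta)=\widehat w(0)c(\alpha,\beta)+O\left(T(\ln L)^2/L\right),$$
where
$$c(\alpha,\beta)=1+\frac1\nu\,\frac{1-T^{-2(\alpha+\beta)}}{(\alpha+\beta)\ln T}\left.\frac{d^2}{dxdy}\left[M^{-\beta x-\alpha y}\int_0^1P(x+u)P(y+u)du\right]\right|_{x=y=0}.$$
\end{theorem}

\begin{remark}
This statement contains theorem 1 of \cite{B}. For $\theta=7/64$ the range is $\nu<25/121$, against $5/27=25/135$ in \cite{B} and $25/128$ in \cite{AT}. For $\theta=0$ all three ranges are $\nu<1/4$. The passage from the moment to a proportion of zeros (\cite{B}, section 4) is unaffected. We neither repeat it nor redo its numerical optimisation.
\end{remark}

The proof rests on two observations. First, the off-diagonal term is \emph{exactly} an integral of the non-constant Fourier coefficients of a bounded function on $\Gamma_0(q)\backslash \mathrm{PSL}_2(\R)$ (lemma \ref{lem:exact}). The Fourier coefficients of any such function are small in mean square (lemma \ref{lem:fourier}), because the geodesic flow is mixing and the strip above height $1/q$ embeds in the quotient. Secondly, the double Mellin integral in the diagonal term can be evaluated where its Dirichlet series converge absolutely (lemma \ref{lem:D}), so no contour enters a zero-free region.

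\begin{remark}
Several ideas are borrowed. The approximate functional equation and the Euler product are set up as in \cite{Yo} and \cite{B}. Expressing a second moment by a Mellin integral along a tilted ray is classical (\cite{Ti}, chapter VII, and \cite{Sa}), as is viewing shifted convolution sums as Fourier coefficients of a product (see \cite{BH}). The closest work in method is that of Kelmer and Kontorovich (\cite{KK}). They combine the tilted ray with mixing to evaluate the non-mollified moment, on a fixed group and for one particular weight. Thickening a horocycle is Margulis's device; see Venkatesh (\cite{V}) for its use on Fourier coefficients and periods. Lemma \ref{lem:mixing} is well known, and our proof is a variant of Ratner's (\cite{Rat}). Grimmelt and Merikoski (\cite{GM}) also replace the spectral large sieve by geometry, in counting problems. The treatment of the diagonal integral is modelled on that of sieve weights by Green and Tao (\cite{GT}, appendix D). Our contribution is to obtain from these ideas a bound which is uniform in the level and strong enough for the mollifier, and to apply it to an arbitrary weight.
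\end{remark}

\paragraph*{Notations}
We write $e(x)=e^{2i\pi x}$, and $\int_{(c)}$ is the integral over the line of real part $c$. The letter $\varepsilon$ denotes a small positive number. Implied constants may depend on $f$, $P$, $\nu$, $\theta$, $\varepsilon$ and the constants in the hypotheses on $w$, $\alpha$, $\beta$. The hypotheses of theorem \ref{th:main} are in force throughout.

\section{Review on primitive cusp forms and the spectral gap}

This section lists the results that we quote. Let $k$ be the weight of $f$ and $N$ its level, and write $f(z)=\sum_{n\geq1}\lf(n)n^{(k-1)/2}e(nz)$. The coefficients $\lf(n)$ are real, and for $\Re s>1$
$$L(f,s)=\sum_{n\geq1}\frac{\lf(n)}{n^s}=\prod_p\left(1-\frac{\alpha_p}{p^s}\right)^{-1}\left(1-\frac{\beta_p}{p^s}\right)^{-1}.$$
By Deligne's theorem $|\alpha_p|,|\beta_p|\leq1$, so $\lf(n),\mu_f(n)\ll n^\varepsilon$. Put
$$\gamma(s)=(2\pi)^{-\frac k2-s}\,\Gamma\left(\tfrac k2+s\right),\qquad \Lambda(s)=N^{s/2}\gamma(s)L\left(f,\tfrac12+s\right).$$
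Then $\Lambda$ is entire and bounded in vertical strips, and $\Lambda(-s)=\pm\Lambda(s)$. For these facts, see \cite{IK}, chapter 14. We also use Rankin's formula (\cite{Ra}): for some $c_f>0$,
\begin{equation}\label{eq:rankin}
E(x):=\sum_{n\leq x}\lf(n)^2-c_fx\ll x^{3/5}.
\end{equation}

Let $\GG=\mathrm{PSL}_2(\R)$ and
$$\nn(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad \ab(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad \nb(v)=\begin{pmatrix}1&0\\v&1\end{pmatrix}.$$
Let $E_+$, $H$, $E_-$ be the derivatives at $u=0$ of right translation by $\nn(u)$, $\ab(e^u)$, $\nb(u)$. In the coordinates $g=\nn(x)\ab(y)\nb(v)$, these operators and the Haar measure are
\begin{equation}\label{eq:coord}
E_+=y\partial_x-2vy\partial_y-v^2\partial_v,\quad H=y\partial_y+v\partial_v,\quad E_-=\partial_v,\quad dg=y^{-2}dx\,dy\,dv.
\end{equation}
We write $\|\Phi\|_{C^j}$ for the largest supremum norm of a derivative of $\Phi$ of order at most $j$ in $E_+,H,E_-$. The usual lift $\phi$ of $f$ to $\Gamma_0(N)\backslash\GG$ satisfies $\phi(\nn(x)\ab(y))=y^{k/2}f(x+iy)$. Since $f$ is cuspidal, $\|\phi\|_{C^j}<\infty$ for every $j$.

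The number $\theta\in[0,1/2)$ is any constant such that, for every $q\geq1$,
\begin{equation}\label{eq:gap}
\text{the non-zero spectrum of the Laplacian on $\Gamma_0(q)\backslash\mathbb H$ lies in $[\tfrac14-\theta^2,\infty)$.}
\end{equation}
Kim and Sarnak (\cite{Ki}, appendix 2) proved this for $\theta=7/64$. By Bargmann's classification (see \cite{Bo}), (\ref{eq:gap}) can be restated as follows. The functions of mean zero in $L^2(\Gamma_0(q)\backslash\GG)$ form a direct integral of irreducible unitary representations. In each of them the Casimir operator $H^2-H+E_+E_-$ is a scalar $s(s-1)$, and
\begin{itemize}
\item[(i)] either $|\Re s-\frac12|\leq\theta$ (principal and complementary series),
\item[(ii)] or $s$ is a positive integer and the matrix coefficients vanish at infinity (discrete series).
\end{itemize}

\section{Mollified second moment}

We now prove theorem \ref{th:main}. After splitting $I_f(\alpha,\beta)$, we bound its off-diagonal term in part \ref{sec:off} and compute its diagonal term in part \ref{sec:diag}. Set $G(s)=e^{s^2}\left(1-4s^2/(\alpha+\beta)^2\right)$ and
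$$g_{\alpha,\beta}(s,t)=N^s\frac{\gamma(\alpha+s+it)\gamma(\beta+s-it)}{\gamma(\alpha+it)\gamma(\beta-it)},\qquad X(t)=N^{-\alpha-\beta}\frac{\gamma(-\beta+it)\gamma(-\alpha-it)}{\gamma(\alpha+it)\gamma(\beta-it)},$$
$$V_{\alpha,\beta}(x,t)=\frac1{2i\pi}\int_{(1)}G(s)g_{\alpha,\beta}(s,t)x^{-s}\frac{ds}s.$$

\begin{lemma}\label{lem:afe}
We have $L(f,\frac12+\alpha+it)L(f,\frac12+\beta-it)=\Sigma_{\alpha,\beta}(t)+X(t)\Sigma_{-\beta,-\alpha}(t)$, where
$$\Sigma_{\alpha,\beta}(t)=\sum_{m,n\geq1}\frac{\lf(m)\lf(n)}{m^{\frac12+\alpha}n^{\frac12+\beta}}\left(\frac mn\right)^{-it}V_{\alpha,\beta}(mn,t).$$
\end{lemma}
\begin{proof}
Let $F(s)=\Lambda(\alpha+s+it)\Lambda(\beta+s-it)$. Since $G$ is even and $G(0)=1$, the residue theorem gives $F(0)=\frac1{2i\pi}\int_{(1)}(F(s)+F(-s))G(s)\frac{ds}s$. Use $F(-s)=\Lambda(-\beta+s+it)\Lambda(-\alpha+s-it)$ and expand the Dirichlet series.
\end{proof}

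\begin{lemma}\label{lem:stirling}
For complex $t$ within distance $T/8$ of $[T/4,2T]$, we have
\begin{equation}\label{eq:stirling}
\gamma(\alpha+it)\gamma(\beta-it)=e^{i\pi(\alpha-\beta)/2}\left(\frac t{2\pi}\right)^{k-1+\alpha+\beta}e^{-\pi t}\left(1+O(1/T)\right)
\end{equation}
and $X(t)=T^{-2(\alpha+\beta)}+O(1/L)$. The function $wX$ is a weight. For $t\in[T/4,2T]$ and $-\frac12\leq\Re s\leq1$, we have $g_{\alpha,\beta}(s,t)\ll T^{2\Re s}(1+|s|)^{O(1)}$.
\end{lemma}
\begin{proof}
The three estimates follow from Stirling's formula. In the last one, the exponential factor is bounded because $|t+\Im s|+|t-\Im s|\geq2t$. Cauchy's inequalities give $X^{(j)}\ll_jT^{-j}$ on $[T/4,2T]$, so $wX$ is a weight.
\end{proof}

Let $I^D_{a,b}(w;\alpha,\beta)$ and $I^{ND}_{a,b}(w;\alpha,\beta)$ be the parts with $am=bn$ and with $am\neq bn$ of the sum
$$\sum_{m,n\geq1}\frac{\lf(m)\lf(n)}{m^{\frac12+\alpha}n^{\frac12+\beta}}\int_\R w(t)\left(\frac{am}{bn}\right)^{-it}V_{\alpha,\beta}(mn,t)dt.$$
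Expanding $|\psi|^2$ and applying lemma \ref{lem:afe}, we get
\begin{equation}\label{eq:split}
I_f(\alpha,\beta)=\sum_{a,b\leq M}\frac{x_ax_b}{\sqrt{ab}}\Big[\big(I^D_{a,b}+I^{ND}_{a,b}\big)(w;\alpha,\beta)+\big(I^D_{a,b}+I^{ND}_{a,b}\big)(wX;-\beta,-\alpha)\Big].
\end{equation}
The triples $(w;\alpha,\beta)$ and $(wX;-\beta,-\alpha)$ satisfy the same hypotheses, so we only study the first.

\subsection{Evaluation of the off-diagonal term}\label{sec:off}

\begin{proposition}\label{pro:off}
For positive integers $a,b\leq T$, we have $I^{ND}_{a,b}(w;\alpha,\beta)\ll (ab)^{\frac{1-\theta}2}T^{\frac12+\theta+\varepsilon}$.
\end{proposition}

\subsubsection{Initial lemmas}

Fix $0<\eta<\frac12-\theta$. The next two lemmas do not involve $f$. Their implied constants depend on $\eta$ but not on $q$. For a vector $\Phi$ in a unitary representation of $\GG$, such as $L^2(\Gamma_0(q)\backslash\GG,dg)$, put
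$$\Sob(\Phi)^2=\|\Phi\|^2+\|E_+\Phi\|^2+\|H\Phi\|^2+\|E_-\Phi\|^2.$$

\begin{lemma}\label{lem:mixing}
Let $\Phi,\Psi$ be $C^1$ functions on $\Gamma_0(q)\backslash\GG$, with $\Sob(\Phi),\Sob(\Psi)<\infty$ and $\Psi$ of mean zero. For $0<\delta\leq1$, we have
$$\int_{\Gamma_0(q)\backslash\GG}\Phi(g\ab(\delta))\overline{\Psi(g)}dg\ll\delta^\eta\,\Sob(\Phi)\Sob(\Psi).$$
\end{lemma}
\begin{proof}
We may subtract from $\Phi$ its mean. By density, the direct integral decomposition and the Cauchy--Schwarz inequality, we may then assume that $\Phi,\Psi$ are smooth vectors in a representation $\pi$ of type (i) or (ii), with $\Sob(\Phi)=\Sob(\Psi)=1$. Put $\pi_u=\pi(\ab(e^{-u}))$ and $\varphi(u)=\langle\pi_u\Phi,\Psi\rangle$. We must show that $\varphi(u)\ll e^{-\eta u}$ for $u\geq0$.

Apply $\langle\pi_u\,\cdot\,,\Psi\rangle$ to the identity $(H^2-H+E_+E_-)\Phi=s(s-1)\Phi$. Since $\pi_uE_+=e^{-u}E_+\pi_u$, the function $\varphi_1=\varphi'+s\varphi$ satisfies
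$$\varphi_1'+(1-s)\varphi_1=e^{-u}\langle\pi_uE_-\Phi,E_+\Psi\rangle\ll e^{-u}.$$
Pairing the same identity with $\Phi$ shows that $|s|\,\|\Phi\|\ll1$, so $\varphi_1(0)\ll1$. In case (i) we integrate the differential equation from $0$, using $\Re(1-s)\geq\frac12-\theta>\eta$. In case (ii) we integrate it from $+\infty$, where $\varphi_1$ vanishes, using $1-s\leq0$. Either way $\varphi_1(u)\ll e^{-\eta u}$. As $\Re s\geq\frac12-\theta$ in both cases, we conclude that
\[\varphi(u)=e^{-su}\varphi(0)+\int_0^ue^{-s(u-u')}\varphi_1(u')du'\ll e^{-\eta u}.\qedhere\]
\end{proof}

For a function $\Phi$ on $\Gamma_0(q)\backslash\GG$ and $h\in\Z$, put $\Phi_h(y)=\int_0^1\Phi(\nn(x)\ab(y))e(-hx)dx$.

\begin{lemma}\label{lem:fourier}
For a smooth function $\Phi$ on $\Gamma_0(q)\backslash\GG$ and $y>0$, we have
$$\bigg(\sum_{h\neq0}\frac{|\Phi_h(y)|^2}{1+(h/q)^2}\bigg)^{1/2}\ll q^\varepsilon(qy)^\eta\,\|\Phi\|_{C^4}.$$
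\end{lemma}
\begin{proof}
If $qy\geq1$, this follows from Parseval's identity, so let $qy<1$. Let $U(x)=\sum_{h\neq0}u_he(hx)$ be a trigonometric polynomial with $\sum(1+(h/q)^2)|u_h|^2\leq1$. Thus $\|U\|_2\leq1$ and $\|U'\|_2\ll q$. Put
$$J_\Phi(u)=\int_0^1\Phi(\nn(x)\ab(e^uy))\overline{U(x)}dx.$$
By duality, it suffices to prove the stated bound for $J_\Phi(0)$.

We first bound an average of $J_\Phi$. Consider the box of points
$$g=\nn(x)\ab(3e^u/q)\nb(v),\qquad x\in\R/\Z,\quad 0\leq u\leq1,\quad |v|\leq1.$$
On it, $\Im(gi)=3e^u/(q(1+v^2))>1/q$. An element of $\Gamma_0(q)$ with lower left entry $c\neq0$ sends a point $z$ to a point $z'$ with $\Im z\,\Im z'\leq c^{-2}\leq q^{-2}$. Hence the box embeds in $\Gamma_0(q)\backslash\GG$. Fix real functions $\rho,\chi\in C^1(\R)$, supported in $[0,1]$ and $[-1,1]$ respectively, with $\int\chi=1$. Define
$$\Psi(g)=\frac{3e^u}q\,U(x)\rho(u)\chi(v)$$
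on the box and $\Psi=0$ elsewhere. By (\ref{eq:coord}), we have $\Psi\,dg=U(x)\rho(u)\chi(v)\,dx\,du\,dv$, so $\Psi$ has mean zero. Again by (\ref{eq:coord}),
$$\Sob(\Psi)\ll q^{-1/2}\left(\|U\|_2+q^{-1}\|U'\|_2\right)\ll q^{-1/2}.$$
The quotient has volume $O(q^{1+\varepsilon})$, so $\Sob(\Phi)\ll q^{1/2+\varepsilon}\|\Phi\|_{C^1}$. Take $\delta=qy/3$. On the box we have $g\ab(\delta)=\nn(x)\ab(e^uy)\nb(\delta v)$, and removing the factor $\nb(\delta v)$ changes the value of $\Phi$ by at most $\delta\|\Phi\|_{C^1}$. Lemma \ref{lem:mixing} therefore gives
\begin{equation}\label{eq:average}
\int_0^1J_\Phi(u)\rho(u)du\ll_\rho q^\varepsilon(qy)^\eta\,\|\Phi\|_{C^1}.
\end{equation}

The average can be removed without loss. Since $J_\Phi'=J_{H\Phi}$, three integrations by parts give
$$J_\Phi(0)=-\frac12\int_0^1u^2\frac{d^3}{du^3}\left[(1-u)^5J_\Phi(u)\right]du=\sum_{j=0}^3\int_0^1J_{H^j\Phi}(u)\rho_j(u)du,$$
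where $\rho_j(u)$ is a constant multiple of $u^2(1-u)^{2+j}$. Extended by zero, each $\rho_j$ is $C^1$. We conclude by applying (\ref{eq:average}) to $H^j\Phi$ and $\rho_j$.
\end{proof}

\subsubsection{Shifted convolution sums}

Let $a,b\leq T$. Put $q=Nab$, $Q=q(1+T^2)$, $W(y)=y^{k/2}e^{-2\pi(1+iT)y}$ and
$$C_h(r,y)=\sum_{am-bn=h}\frac{\lf(m)\lf(n)}{\sqrt{mn}}W(amry)\overline{W(bny)}.$$
These sums are Fourier coefficients. Indeed, for $r>0$ the function
\begin{equation}\label{eq:Phi}
\Phi(g)=\phi\big(\ab(a)\,g\,\nn((1-r)T)\,\ab(r)\big)\;\overline{\phi(\ab(b)g)}
\end{equation}
is left invariant under $\Gamma_0(q)$, because $\ab(a)$ and $\ab(b)$ conjugate this group into $\Gamma_0(N)$. At $g=\nn(x-Ty)\ab(y)$, the two arguments of $\phi$ are $\nn(ax-aryT)\ab(ary)$ and $\nn(bx-byT)\ab(by)$. The Fourier expansion of $f$ then gives $\Phi(g)=\sum_hC_h(r,y)e(hx)$, that is,
\begin{equation}\label{eq:Ch}
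C_h(r,y)=\Phi_h(y)e(-hTy).
\end{equation}

\begin{lemma}\label{lem:exact}
There are functions $\kappa$ and $B$ on $(0,\infty)$, satisfying for all $j\geq0$
\begin{equation}\label{eq:kappaB}
\kappa(r)\ll_jT^2\left(1+\frac TL|\ln r|\right)^{-j},\qquad \left(x\frac d{dx}\right)^jB(x)\ll_jL^2\min(1,x),
\end{equation}
such that
$$I^{ND}_{a,b}(w;\alpha,\beta)=a^\alpha b^\beta\int_0^\infty\kappa(r)r^\alpha\mathcal E(r)\frac{dr}r,\qquad \mathcal E(r)=\sum_{h\neq0}\int_0^\infty C_h(r,y)B(Qry^2)y^{\alpha+\beta}\frac{dy}y.$$
Moreover, $\int_0^\infty|r^\alpha\mathcal E(r)|\frac{dr}r\ll L^2T^2$.
\end{lemma}
\begin{proof}
Let $\Omega(t)=(1+iT)^{-\frac k2-\alpha-it}(1-iT)^{-\frac k2-\beta+it}\gamma(\alpha+it)\gamma(\beta-it)$, and define
$$\kappa(r)=\int_\R\frac{w(t)}{\Omega(t)}r^{it}dt,\qquad B(x)=\frac1{2i\pi}\int_{(1)}G(s)x^s\frac{ds}s.$$
The bound for $B$ is immediate if $x\leq1$, and follows by moving to $\Re s=-1$ if $x>1$. Next, $(1+iT)^{-it}(1-iT)^{it}=e^{2t\arctan T}$ and $2\arctan T=\pi+O(1/T)$. So (\ref{eq:stirling}) gives $|\Omega(t)|\asymp1/T$ in the complex region of lemma \ref{lem:stirling}. By Cauchy's inequalities $(w/\Omega)^{(j)}\ll_jT(L/T)^j$, and the bound for $\kappa$ follows on integrating by parts.

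Since $\int_0^\infty W(y)y^s\frac{dy}y=(1+iT)^{-\frac k2-s}\gamma(s)$, we have for $\Re s=1$
\begin{multline*}
\frac{\Omega(t)\,g_{\alpha,\beta}(s,t)}{m^{\alpha+s}n^{\beta+s}}\left(\frac{am}{bn}\right)^{-it}\\
=a^\alpha b^\beta\int_0^\infty\!\!\int_0^\infty W(amy_1)\overline{W(bny_2)}\,y_1^\alpha y_2^\beta\left(\frac{y_1}{y_2}\right)^{it}(Qy_1y_2)^s\frac{dy_1dy_2}{y_1y_2}.
\end{multline*}
Multiply by $\frac{w(t)}{\Omega(t)}\frac{G(s)}{2i\pi s}$ and integrate over $s$ and $t$. On the right, $(y_1/y_2)^{it}(Qy_1y_2)^s$ becomes $\kappa(y_1/y_2)B(Qy_1y_2)$. Now multiply by $\lf(m)\lf(n)/\sqrt{mn}$, sum over $am\neq bn$ and put $(y_1,y_2)=(ry,y)$. This gives the identity. Finally, $B(x)\ll L^2x$ and $|W(y)|=y^{k/2}e^{-2\pi y}$. So, without the bounded factor $\kappa$, the sum of the integrals of the absolute values is
$$\ll L^2Q\sum_{m,n\geq1}\frac{|\lf(m)\lf(n)|}{\sqrt{mn}\,(am)^{1+\Re\alpha}(bn)^{1+\Re\beta}}\ll L^2T^2.$$
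This justifies the interchanges and proves the last assertion.
\end{proof}

\subsubsection{Proof of proposition \ref{pro:off}}

By lemma \ref{lem:exact} with $j$ large, the range $|\ln r|>T^{\varepsilon-1}$ contributes $O(1)$. Assume that $|\ln r|\leq T^{\varepsilon-1}$. The matrix $\nn((1-r)T)\ab(r)$ then has entries $O(T^\varepsilon)$, so its adjoint action has norm $O(T^{2\varepsilon})$. Hence the function (\ref{eq:Phi}) satisfies $\|\Phi\|_{C^6}\ll T^{12\varepsilon}$.

Let $\partial=y\frac d{dy}$ and $\omega=(1-2i\pi hTy)^{-1}$. We have
$$e(-hTy)=\omega\cdot(1+\partial)e(-hTy),\qquad \partial^j\omega\ll_j|\omega|,\qquad \partial\Phi_h=(H\Phi)_h.$$
We insert (\ref{eq:Ch}) in $\mathcal E(r)$ and integrate by parts twice with the first of these relations. By (\ref{eq:kappaB}), the boundary terms vanish and
$$\mathcal E(r)\ll L^2\sum_{j=0}^2\int_0^\infty\sum_{h\neq0}\frac{|(H^j\Phi)_h(y)|}{(1+|h|Ty)^2}\min(1,qT^2y^2)\,y^{\Re(\alpha+\beta)}\frac{dy}y.$$
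We bound the sum over $h$ by the Cauchy--Schwarz inequality, lemma \ref{lem:fourier} and
$$\sum_{h\neq0}\frac{1+(h/q)^2}{(1+|h|Ty)^4}\leq\left(1+\frac1{qTy}\right)^2\sum_{h\neq0}\frac1{(1+|h|Ty)^2}\leq\left(1+\frac1{qTy}\right)^2\frac2{Ty}.$$
With the substitution $y=\xi/(T\sqrt q)$, this gives
\begin{align*}
\mathcal E(r)&\ll T^{O(\varepsilon)}\int_0^\infty\frac{(qy)^\eta}{\sqrt{Ty}}\left(1+\frac1{qTy}\right)\min(1,qT^2y^2)\,y^{\Re(\alpha+\beta)}\frac{dy}y\\
&\ll T^{O(\varepsilon)}q^{1/4}\left(\frac{\sqrt q}T\right)^\eta\int_0^\infty\xi^{\eta-\frac12+\Re(\alpha+\beta)}\min(1,\xi)\frac{d\xi}\xi.
\end{align*}
The last integral is $O(1)$ for large $T$, as $0<\eta<\frac12$. Since $\int_0^\infty|\kappa(r)|\frac{dr}r\ll TL$, we obtain
$$I^{ND}_{a,b}(w;\alpha,\beta)\ll q^{\frac14+\frac\eta2}\,T^{1-\eta+O(\varepsilon)}.$$
The proposition follows on taking $\eta=\frac12-\theta-\varepsilon$ and renaming $\varepsilon$.\qed

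\subsection{Evaluation of the diagonal term}\label{sec:diag}

Put $P_\alpha=P'+\alpha(\ln M)P$ and
$$c_0(\alpha,\beta)=\frac1{(\alpha+\beta)\ln M}\int_0^1P_\alpha(x)P_\beta(x)dx.$$

\begin{proposition}\label{pro:diag}
We have
$$\sum_{a,b\leq M}\frac{x_ax_b}{\sqrt{ab}}I^D_{a,b}(w;\alpha,\beta)=\widehat w(0)c_0(\alpha,\beta)+O\left(T(\ln L)^2/L\right).$$
\end{proposition}

\subsubsection{Initial lemmas}

For $\Re s>0$, let $Z(s)=\sum_{n\geq1}\lf(n)^2n^{-1-s}=\prod_pZ_p(s)$ and $Y(s)=sZ(s)$. With $x=p^{-1-s}$, we have for $\Re s\geq-\frac14$
\begin{equation}\label{eq:Zp}
Z_p(s)=\frac{1-\alpha_p^2\beta_p^2x^2}{(1-\alpha_p^2x)(1-\alpha_p\beta_px)^2(1-\beta_p^2x)}=\exp\left(\lf(p)^2x+O(p^{-3/2})\right).
\end{equation}
In particular, $Z$ and $1/Z$ are bounded in each half-plane $\Re s\geq\delta>0$.

\begin{lemma}\label{lem:Z}
The function $Y$ is holomorphic and $O((1+|s|)^2)$ for $\Re s\geq-\frac14$. For $0\leq\Re s\leq1$, we have
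$$\ln^{-7}(3+|s|)\ll\frac{|Y(s)|}{1+|s|}\ll\ln(3+|s|).$$
\end{lemma}
\begin{proof}
We argue as for the zeta function (\cite{Ti}, chapter III). Partial summation gives, for $x\geq1$,
$$Z(s)=\sum_{n\leq x}\frac{\lf(n)^2}{n^{1+s}}+\frac{c_f}{sx^s}-\frac{E(x)}{x^{1+s}}+(1+s)\int_x^\infty\frac{E(y)}{y^{2+s}}dy.$$
With $x=1$ and (\ref{eq:rankin}), this proves the first assertion and $Y(0)=c_f$. Thus $Y$ is positive on $[0,1]$, and the second assertion holds when $|\Im s|$ is less than some $\tau_0>0$.

Now let $s=\delta+i\tau$ with $0\leq\delta\leq1$ and $|\tau|\geq\tau_0$, and put $\ell=\ln(3+|\tau|)$. The choice $x=(3+|\tau|)^3$ gives $Z(s)\ll\ell$ and $Z'(s)\ll\ell^2$. For $\delta>0$, (\ref{eq:Zp}) and the inequality $3+4\cos u+\cos2u\geq0$ give $Z(\delta)^3|Z(\delta+i\tau)|^4|Z(\delta+2i\tau)|\gg1$. Hence $|Z(s)|\gg\delta^{3/4}\ell^{-1/4}$, which is at least $c^{3/4}\ell^{-7}$ when $\delta\geq c\ell^{-9}$. On $0\leq\delta\leq c\ell^{-9}$, the value $Z(s)$ varies by $O(c\ell^{-7})$. Taking the constant $c$ small enough, we get $|Z(s)|\gg\ell^{-7}$ throughout.
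\end{proof}

\begin{lemma}\label{lem:euler}
If $z,z',u,v$ have positive real parts, then
$$\sum_{am=bn}\frac{\mu_f(a)\mu_f(b)\lf(m)\lf(n)}{a^{\frac12+u}b^{\frac12+v}m^{\frac12+z}n^{\frac12+z'}}=\frac{Z(z+z')Z(u+v)}{Z(u+z')Z(v+z)}A(z,z',u,v),$$
where $A$ is holomorphic and bounded when the four real parts exceed $-\frac18$, and $A(0,0,0,0)=1$.
\end{lemma}
\begin{proof}
The Euler factor of the sum at $p$ is $\sum_{j\geq0}d_j(u,z)d_j(v,z')p^{-j}$, where
$$d_j(u,z)=\sum_{am=p^j}\mu_f(a)\lf(m)a^{-u}m^{-z}.$$
When the real parts exceed $-\frac18$, we have $d_j\ll(j+1)p^{j/8}$, so this factor equals
$$1+\frac{\lf(p)^2}p\left(p^{-z}-p^{-u}\right)\big(p^{-z'}-p^{-v}\big)+O(p^{-3/2}).$$
By (\ref{eq:Zp}), the Euler factor of $A$ is then $1+O(p^{-3/2})$. At the origin it equals $1$, since $d_j(0,0)=0$ for $j\geq1$ and the four factors $Z_p(0)$ cancel.
\end{proof}

\subsubsection{Estimation of $D(\alpha,\beta)$}

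For $\Re z,\Re z'>0$, let
$$D(z,z')=\sum_{a,b\leq M}\frac{x_ax_b}{\sqrt{ab}}\sum_{am=bn}\frac{\lf(m)\lf(n)}{m^{\frac12+z}n^{\frac12+z'}}.$$
For $\Re u>0$, let
$$\widetilde P(u)=\ln M\int_0^\infty P(x)M^{u(1-x)}dx=M^u\sum_{j\geq1}\frac{P^{(j)}(0)}{(\ln M)^ju^{j+1}}.$$
Then $\widetilde P(u)\ll M^{\Re u}L^{-1}|u|^{-2}$ for $|u|\geq1/L$. Moreover, for $\delta>0$, the integral $\frac1{2i\pi}\int_{(\delta)}\widetilde P(u)a^{-u}du$ equals $P\big(\frac{\ln M/a}{\ln M}\big)$ if $a\leq M$, and $0$ otherwise. So, for any $0<\delta\leq\frac18$, lemma \ref{lem:euler} gives
\begin{equation}\label{eq:D}
D(z,z')=\frac{Z(z+z')}{(2i\pi)^2}\int_{(\delta)}\int_{(\delta)}\frac{Z(u+v)A(z,z',u,v)}{Z(u+z')Z(v+z)}\widetilde P(u)\widetilde P(v)\,du\,dv.
\end{equation}
The double integral is holomorphic for $\Re z,\Re z'>-\delta$, so (\ref{eq:D}) continues $D$ meromorphically to this region.

\begin{lemma}\label{lem:D}
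We have $D(\alpha,\beta)=c_0(\alpha,\beta)+O\left((\ln L)^2/L\right)$.
\end{lemma}
\begin{proof}
Take $\delta=C/L$, with a constant $C\geq1$ such that $|\alpha|,|\beta|\leq\delta/2$. Then (\ref{eq:D}) reads
$$(\alpha+\beta)D(\alpha,\beta)=\frac1{(2i\pi)^2}\int_{(\delta)}\int_{(\delta)}K(u,v)\frac{(u+\beta)(v+\alpha)}{u+v}\widetilde P(u)\widetilde P(v)\,du\,dv,$$
where
$$K(u,v)=\frac{Y(\alpha+\beta)Y(u+v)}{Y(u+\beta)Y(v+\alpha)}A(\alpha,\beta,u,v).$$

We first replace $K$ by $1$. By symmetry, it suffices to bound the error coming from $|v|\leq|u|$. As a function of $(\alpha,\beta,u,v)$, $K$ is holomorphic near the origin, where it equals $1$. On the lines of integration, lemma \ref{lem:Z} and $1+|u+v|\leq(1+|u|)(1+|v|)$ give $K\ll\ln^{15}(3+|u|)$. Hence $K-1\ll\min(|u|,|u|^{1/2})$. Using $\frac{|u|}{|v||u+v|}\leq\frac1{|v|}+\frac1{|u+v|}$, we find that the error is
\begin{align*}
&\ll\frac1{L^2}\iint_{|v|\leq|u|}\frac{\min(|u|,|u|^{1/2})}{|u||v||u+v|}|du||dv|\\
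&\ll\frac1{L^2}\int_{(\delta)}\frac{\min(|u|,|u|^{1/2})}{|u|^2}\ln(2L|u|)\,|du|\ll\frac{(\ln L)^2}{L^2}.
\end{align*}
The same inequality shows that the integral with $K=1$ converges absolutely.

It remains to compute that integral. As $P(0)=0$, we have $(u+\beta)\widetilde P(u)=\int_0^\infty P_\beta(x)M^{u(1-x)}dx$. Put $s=u+v$. Parseval's formula in $u$, followed by Laplace inversion in $s$, shows that the integral equals
$$\frac1{\ln M}\,\frac1{2i\pi}\int_{(2\delta)}\left(\int_0^\infty P_\alpha(x)P_\beta(x)M^{s(1-x)}dx\right)\frac{ds}s=\frac1{\ln M}\int_0^1P_\alpha(x)P_\beta(x)dx.$$
We divide by $\alpha+\beta$ and use $|\alpha+\beta|\gg1/L$.
\end{proof}

\subsubsection{Proof of proposition \ref{pro:diag}}

By the definition of $V_{\alpha,\beta}$, the sum in the proposition equals
$$\int_\R w(t)\,\frac1{2i\pi}\int_{(1)}G(s)g_{\alpha,\beta}(s,t)D(\alpha+s,\beta+s)\frac{ds}s\,dt.$$
We use (\ref{eq:D}) with $\delta=\frac18$ and move the $s$-line to $\Re s=-\frac1{10}$. The double integral in (\ref{eq:D}) remains $O(M^{1/4})$, and the pole of $Z(\alpha+\beta+2s)$ is cancelled by a zero of $G$. The only pole crossed is thus $s=0$, which contributes $\widehat w(0)D(\alpha,\beta)$. By lemmas \ref{lem:stirling} and \ref{lem:Z}, the new line contributes $O(L^2T^{4/5}M^{1/4})$, which is $O(T^{7/8})$ since $\nu<\frac14$. Lemma \ref{lem:D} completes the proof.\qed

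\subsection{Proof of theorem \ref{th:main}}

By proposition \ref{pro:off}, the off-diagonal terms of (\ref{eq:split}) contribute $O(M^{2-\theta}T^{\frac12+\theta+\varepsilon})$. This is $O(T^{1-\varepsilon})$ for small $\varepsilon$, because $\nu<\frac{1-2\theta}{4-2\theta}$. Lemma \ref{lem:stirling} gives $\widehat{wX}(0)=T^{-2(\alpha+\beta)}\widehat w(0)+O(T/L)$, and $c_0(-\beta,-\alpha)\ll1$. Proposition \ref{pro:diag} therefore yields
$$I_f(\alpha,\beta)=\widehat w(0)\left[c_0(\alpha,\beta)+T^{-2(\alpha+\beta)}c_0(-\beta,-\alpha)\right]+O\left(T(\ln L)^2/L\right).$$
Since $c_0(\alpha,\beta)+c_0(-\beta,-\alpha)=2\int_0^1P(x)P'(x)dx=1$, the bracket equals
$$1+\frac{1-T^{-2(\alpha+\beta)}}{(\alpha+\beta)\ln M}\int_0^1P_{-\beta}(u)P_{-\alpha}(u)du.$$
This is $c(\alpha,\beta)$, because $\ln M=\nu\ln T$ and $P_{-\beta}(u)=\frac d{dx}\big[M^{-\beta x}P(x+u)\big]\big|_{x=0}$.\qed

\end{document}
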